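# Quaternionic Flavour Mixing and the Number of CP Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gauge invariance makes the CKM matrix of the quaternionic electroweak theory complex. We solve the counting problem without this restriction, for any number of generations, Yukawa matrices and Hermitian mass matrices, the last with arbitrary degeneracies. If the complex theory has $r$ real parameters and $\phi$ CP phases, the quaternionic theory has exactly $r+\max(\phi,3\phi-3)$ parameters. It can always be brought to complex form if and only if $\phi\le1$. We list the CKM spectra for which this happens, and give a four-generation sum rule that separates complex from quaternionic mixing.

Keywords: quaternions, CKM matrix, CP violation, parameter counting.

## I. Introduction

In this paper we count the physical parameters of quaternionic flavour mixing. In the electroweak theory based on $U(1,q)\mid U(1,c)$ [1], a quaternionic mixing matrix seems to carry many more parameters than the CKM matrix. De Leo [2] resolved this *quaternionic puzzle* by requiring the mixing to commute with the gauge group. The matrix is then barred-complex, and for $N$ generations with distinct masses it has the usual $(N-1)^2$ parameters. His argument needs a particular gauge group, and it leaves a question open: *how many parameters does quaternionic mixing have, and when is it only complex mixing in another basis?*

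The complex problem has a long history. The count of Kobayashi and Maskawa [3] was extended to general Yukawa sectors [4] and to degenerate masses [5]. In mathematical language these are problems on unitary representations of quivers [6], and the irreducible complex cases were determined in [7]. T. Kobayashi [8] classified the pairs of mass degeneracies for which every complex mixing matrix can be made real.

Less is known for quaternions, whose use in quantum theory is reviewed in [9]. Lim [10] noticed that CP-odd traces vanish for quaternionic mass matrices. The closest results are those of Chterental and Đoković [11], which in our language concern two mass matrices with distinct eigenvalues. They observed that a $3\times3$ quaternionic unitary matrix can be rephased to a complex one. Using a computer calculation and [12], they showed that for $N\ge4$ there are quaternionic unitary matrices whose moduli no complex unitary matrix has.

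We show that these facts are instances of one law, valid for every flavour structure defined below: *the quaternionic count depends only on the real and complex counts, and the puzzle disappears exactly when the complex theory has at most one CP phase.* The real and complex counts are of the standard kind. The new statements are the quaternionic ones.

Let us fix the notation. The quaternions $\mathbb H$ have imaginary units $i,j,k$, with $i^2=j^2=k^2=ijk=-1$. The letter $\mathbb F$ stands for $\mathbb R$, $\mathbb C$ or $\mathbb H$. Matrices act on columns from the left, and $U(N,\mathbb F)$ is $O(N)$, $U(N)$ or $Sp(N)$. As in [2], a barred operator acts by $(p\mid p')\,q=p\,q\,p'$.

We shall use repeatedly that $q\mapsto uqu^{-1}$, with $|u|=1$, fixes the real axis and rotates $\mathrm{Im}\,\mathbb H\cong\mathbb R^3$. This explains the law. Near a suitable real theory, each CP phase becomes a vector in $\mathbb R^3$, and the only remaining freedom is a common rotation. One vector can be turned onto the $i$ axis, but two in general cannot.

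In Section II we set up the general flavour problem and construct the real theory about which we expand. In Section III we prove the law and apply it to the CKM matrix. Section IV contains the conclusions.

## II. Quaternionic Flavour Theory

### A. The gauge group and the flavour algebra

Let a compact gauge group act on $N$ copies of an irreducible real multiplet. By Schur's lemma, the real-linear operators commuting with it are the $N\times N$ matrices over one of $\mathbb R,\mathbb C,\mathbb H$. This is the trichotomy behind Dyson's threefold way [13]. Invariant mass operators are Hermitian matrices over $\mathbb F$, and the allowed changes of basis form $U(N,\mathbb F)$.

For a multiplet $\mathbb H$, an operator commuting with the left action of $U(1,q)$ satisfies $T(q)=q\,T(1)$, so it has the form $1\mid p$. Commuting also with the hypercharge $1\mid i$ forces $p\in\mathbb C$. This is De Leo's restriction. Without the hypercharge one has $\mathbb F=\mathbb H$, and both the mixing and the rephasings are quaternionic.

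### B. Flavour structures

A *flavour structure* is a finite connected graph without loops, with multiple edges allowed, and the following data.

* Each vertex $v$ is a multiplet with $n_v\ge1$ generations.
* Each edge $e$, oriented from $v$ to $w$, carries an arbitrary Yukawa matrix $Y_e:\mathbb F^{n_v}\to\mathbb F^{n_w}$. There are $m_{vw}$ edges between $v$ and $w$.
* Each vertex carries a possibly empty set of Hermitian matrices $H_s$, $s\in S_v$. Each $H_s$ has $p_s$ prescribed distinct real eigenvalues, with prescribed multiplicities $a_{s\alpha}$.

A *configuration* is a choice of all the $Y_e$ and $H_s$. Configurations form a connected manifold $X_{\mathbb F}$, and $X_{\mathbb R}\subset X_{\mathbb C}\subset X_{\mathbb H}$. Two configurations are *equivalent* if they are related by $G_{\mathbb F}=\prod_vU(n_v,\mathbb F)$. We put

$$\mathcal M_{\mathbb F}=X_{\mathbb F}/G_{\mathbb F},\qquad d_{\mathbb F}=\dim\mathcal M_{\mathbb F},\qquad \phi=d_{\mathbb C}-d_{\mathbb R}.$$

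Thus $d_{\mathbb F}$ is the number of physical parameters, and $\phi$ is the number of CP phases of the complex theory. The CKM problem has one vertex and two Hermitian matrices, the squared up and down mass matrices. Additional Higgs doublets and vector-like fermions give further edges and vertices.

Let $E_{s\alpha}$ be the eigenspaces of $H_s$. The tangent space at a configuration $x$ is

$$T_xX_{\mathbb F}=\bigoplus_{e=vw}\mathrm{Hom}(\mathbb F^{n_v},\mathbb F^{n_w})\ \oplus\ \bigoplus_s\bigoplus_{\alpha<\beta}\mathrm{Hom}(E_{s\alpha},E_{s\beta}).\tag{2.1}$$

Its real dimension is $D\dim_{\mathbb R}\mathbb F$, where

$$D=\sum_{e=vw}n_vn_w+\sum_s\sum_{\alpha<\beta}a_{s\alpha}a_{s\beta}.$$

A *subconfiguration* is a family of subspaces preserved by all $H_s$, $Y_e$ and $Y_e^\dagger$. Its orthogonal complement is also one, so every configuration is an orthogonal sum of irreducible ones.

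The *commutant* of $x$ consists of the families $(C_v)$ of matrices that intertwine all $H_s$, $Y_e$ and $Y_e^\dagger$. It is a real algebra closed under $\dagger$. Its unitary elements form the isotropy group of $x$, and they span it.

### C. Removal of unmixed states

The *type* of a configuration is the list $t=(n_v,a_{s\alpha})$. For subconfigurations we allow zero entries. Following the use of Euler forms in [7], define

$$\chi(t,t')=\sum_vn_vn'_v-\sum_{e=vw}(n_vn'_w+n_wn'_v)-\sum_s\sum_{\alpha\ne\beta}a_{s\alpha}a'_{s\beta}.$$

A *line* $\ell$ is a type of total dimension one. It is specified by a vertex $v$ and one eigenvalue label $\alpha_s$ for each $s\in S_v$. We have $\chi(\ell,\ell)=1$ and

$$\chi(t,\ell)=n_v-\sum_wm_{vw}n_w-\sum_{s\in S_v}(n_v-a_{s\alpha_s}).\tag{2.2}$$

We say that $\ell$ *occurs in* $t$ if $t-\ell$ has no negative entry. Every type is a sum of lines, and any line occurring in it can be taken as one of the summands.

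**Lemma 1.** *If $\chi(t,\ell)>0$, every configuration of type $t$ has a subconfiguration of type $\ell$. Adding this line gives homeomorphisms $\mathcal M_{\mathbb F}(t-\ell)\to\mathcal M_{\mathbb F}(t)$. They commute with complex conjugation and with the maps $\mathcal M_{\mathbb R}\to\mathcal M_{\mathbb C}\to\mathcal M_{\mathbb H}$.*

*Proof.* Let $Z\subset\mathbb F^{n_v}$ consist of the vectors that lie in every $E_{s\alpha_s}$ and are annihilated by every $Y_e$ or $Y_e^\dagger$ leaving $v$. Counting linear conditions gives $\dim Z\ge\chi(t,\ell)>0$. This proves the first assertion, and shows that the map is onto.

Every unitary map of $Z$, extended by the identity, fixes the configuration. Hence an equivalence between $x\oplus\ell$ and $y\oplus\ell$ can be adjusted to preserve the added line, and it then restricts to an equivalence between $x$ and $y$. The map is therefore bijective. It is continuous and proper, so it is a homeomorphism. The compatibilities hold because the added line is real. ∎

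We repeat this step, discarding eigenvalues of multiplicity zero, until $\chi(t,\ell)\le0$ for all lines. The structure is then *reduced*. If $v$ has a neighbour, a step at $v$ requires $n_v\ge2$. So the graph survives unchanged, unless it is a single vertex and the structure becomes empty.

Ignoring matrices $H_s$ that are multiples of the identity, we call two reduced structures *exceptional*:

* one vertex of size $2m$, with two Hermitian matrices, both of multiplicities $(m,m)$;
* two vertices of size $m$, joined by one edge, with no Hermitian matrices.

The cosine-sine and singular value decompositions classify these by $m$ angles and $m$ singular values, respectively. The real normal forms are the same for all $\mathbb F$, so $\mathcal M_{\mathbb R}=\mathcal M_{\mathbb C}=\mathcal M_{\mathbb H}$ in both cases.

### D. An irreducible real configuration

We need the slice theorem and the principal orbit theorem [14]. Let a compact Lie group $G$ act isometrically on a connected manifold $X$. The *slice* $\Sigma_x$ is the normal space to the orbit at $x$, and it is a representation of the isotropy group $G_x$.

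**(F1)** There is a subgroup $K$, unique up to conjugacy, such that the points with isotropy conjugate to $K$ form an open dense set. These points are called *principal*. Every isotropy group contains a conjugate of $K$.

**(F2)** A point $x$ is principal if and only if $G_x$ acts trivially on $\Sigma_x$. For any $x$, the principal isotropy group of $G_x$ on $\Sigma_x$ is conjugate to $K$, and $\dim X/G=\dim\Sigma_x/G_x$.

**Lemma 2.** *A nonempty, reduced, non-exceptional structure has a real configuration whose commutant is $\mathbb R$.*

*Proof.* Let $x\in X_{\mathbb R}$ be principal, with isotropy group $K$. By (F2), $T_xX_{\mathbb R}$ is the sum of a quotient of the Lie algebra $\mathfrak g=\bigoplus_v\mathfrak{so}(n_v)$ and a trivial representation. Consequently:

$(*)$ A nontrivial sign character of a subgroup of $K$ occurs in $T_xX_{\mathbb R}$ at most as often as in $\mathfrak g$.

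We first show that $x$ is irreducible. Suppose that it has at least two irreducible summands, of types $t^\mu=(n^\mu_v,a^\mu_{s\alpha})$. The reflection $\sigma_\mu$, equal to $-1$ on summand $\mu$ and to $1$ on the others, belongs to $K$.

For $\mu\ne\nu$, the joint $(-1,-1)$ eigenspace of $\sigma_\mu,\sigma_\nu$ consists of the blocks linking the two summands. In $\mathfrak g$ its dimension is $\sum_vn_v^\mu n_v^\nu$. In (2.1) its dimension is the sum of the terms subtracted in $\chi(t^\mu,t^\nu)$. Thus $(*)$ gives

$$\chi(t^\mu,t^\nu)\ge0\qquad(\mu\ne\nu).\tag{2.3}$$

If some summand were a line $\ell$, then (2.3) would give $\chi(t,\ell)\ge\chi(\ell,\ell)=1$, contrary to reducedness. So no summand is a line. Irreducibility and Lemma 1 then give $\chi(t^\mu,\ell)\le0$ for every $\mu$ and every line. Writing $t^\nu$ as a sum of lines in (2.3), we obtain

$$\chi(t^\mu,\ell)=0\quad\text{whenever }\ell\text{ occurs in }t^\nu,\ \nu\ne\mu.\tag{2.4}$$

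Suppose $n_v^\mu=0$. Another summand is present at $v$, so (2.2) and (2.4) give $n_w^\mu=0$ at every neighbour of $v$. Connectedness would make summand $\mu$ empty. Hence all $n_v^\mu$ are positive.

By (2.4), lines occurring in $t^\nu$ maximize $\chi(t^\mu,\cdot)$. In view of (2.2),

$$a^\nu_{s\alpha}>0\quad\Longrightarrow\quad a^\mu_{s\alpha}=\max_\beta a^\mu_{s\beta}>0 .$$

This holds for all $\mu\neq\nu$. Therefore each summand contains every eigenvalue of $H_s$, and $a^\mu_{s\alpha}=n_v^\mu/p_s$. Summing (2.4) over $\mu$ now gives, at each vertex,

$$n_v=\sum_wm_{vw}n_w+n_v\sum_{s\in S_v}\Big(1-\frac1{p_s}\Big).\tag{2.5}$$

Choose $v$ with $n_v$ least. If $v$ has a neighbour, (2.5) allows only one edge at $v$, leading to a vertex of the same size, and only $p_s=1$. The same then holds at that neighbour, and we have the second exceptional structure.

If $v$ has no neighbour, then $\sum_s(1-1/p_s)=1$. Each nonzero term lies in $[\frac12,1)$, so exactly two are nonzero and both have $p_s=2$. This is the first exceptional structure. Both are excluded, so $x$ is irreducible.

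The symmetric elements of the commutant are now scalars, since their eigenspaces are subconfigurations. If the commutant is larger than $\mathbb R$, it therefore contains an antisymmetric $J$ with $J^2=-1$, and $J\in K$.

The $(-1)$ eigenspace of $J$ in (2.1) consists of the maps anticommuting with $J$, and has dimension $D/2$. In $\mathfrak g$ it has dimension $\sum_v(n_v^2/4-n_v/2)$. By $(*)$, $2D<\sum_vn_v^2$. But $t$ is reduced and is a sum of lines, so

$$\sum_vn_v^2-2D=\chi(t,t)\le0 .$$

This contradiction proves the lemma. ∎

## III. The Quaternionic Puzzle in General

### A. Complex and quaternionic parameters

**Theorem 1.** *For every flavour structure, $\phi\ge0$ and*

$$\boxed{\,d_{\mathbb H}=d_{\mathbb R}+\max(\phi,\;3\phi-3)\,.}\tag{3.1}$$

*Moreover:*

*(a) Every quaternionic configuration is equivalent to a complex one if and only if $\phi\le1$. For $\phi\ge2$, those that are form a closed nowhere dense set.*

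*(b) If $\phi=1$, two complex configurations are equivalent over $\mathbb H$ if and only if they are equivalent over $\mathbb C$ up to complex conjugation. Thus $\mathcal M_{\mathbb H}=\mathcal M_{\mathbb C}/\mathrm{CP}$.*

*(c) For $\mathbb F=\mathbb C$ or $\mathbb H$, every configuration is equivalent to a real one if and only if $\phi=0$.*

*(d) The counts are those of the reduced structure. If it is empty, $d_{\mathbb R}=\phi=0$. If it is exceptional, $d_{\mathbb R}=m$ and $\phi=0$. Otherwise*

$$d_{\mathbb R}=D-\sum_v\binom{n_v}2,\qquad \phi=D-\sum_v\binom{n_v+1}2+1.\tag{3.2}$$

*Proof.* By Lemma 1 we may assume that the structure is reduced. The empty and exceptional cases were settled in Section II C. Otherwise take $x$ from Lemma 2, and regard it as a point of $X_{\mathbb F}$. Let $r$ and $f$ denote the two right-hand sides in (3.2).

*The slice.* Splitting a matrix into its real components shows that the commutant of $x$ over $\mathbb F$ consists of the matrices $q\mathbf 1$, $q\in\mathbb F$, with the same $q$ at all vertices. The isotropy group is therefore $U(1,\mathbb F)$.

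In a real eigenbasis, this group acts on (2.1) by conjugating each entry. Hence

$$T_xX_{\mathbb F}\cong\mathbb R^{D}\oplus(\mathrm{Im}\,\mathbb F)^{D}.$$

An anti-Hermitian matrix has an antisymmetric real part and a symmetric imaginary part. Removing the Lie algebra of the isotropy group, we find that the tangent space to the orbit is

$$\mathbb R^{\sum_v\binom{n_v}2}\oplus(\mathrm{Im}\,\mathbb F)^{\sum_v\binom{n_v+1}2-1}.$$

Taking the complement,

$$\Sigma_x\cong\mathbb R^{\,r}\oplus(\mathrm{Im}\,\mathbb F)^{f}.\tag{3.3}$$

For $\mathbb F=\mathbb H$ the two summands are different isotypic components, so $f\ge0$.

*The counts.* For $\mathbb F=\mathbb R$ and $\mathbb C$ the isotropy group acts trivially on (3.3). So $d_{\mathbb R}=r$ and $d_{\mathbb C}=r+f$. Thus $f=\phi$, which proves (d).

For $\mathbb F=\mathbb H$ it rotates $\phi$ vectors of $\mathbb R^3$ simultaneously. By (F2) we obtain:

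| Phases | Principal isotropy group | $d_{\mathbb H}$ |
|---|---|---|
| $\phi=0$ | $Sp(1)$ | $r$ |
| $\phi=1$ | $T=\{e^{i\theta}\mathbf 1\}$ | $r+1$ |
| $\phi\ge2$ | $\{\pm\mathbf 1\}$ | $r+3\phi-3$ |

This proves (3.1).

*Parts (a) and (c).* A configuration is fixed by $T$ exactly when its entries are complex. It is fixed by the scalar group $Sp(1)$ exactly when its entries are real.

If $\phi\le1$, (F1) shows that *every* configuration is equivalent to one fixed by $T$. If $\phi\ge2$, no complex configuration is principal. The set $G_{\mathbb H}X_{\mathbb C}$ is then nowhere dense, and it is closed because $G_{\mathbb H}$ is compact. This proves (a). The same reasoning with $Sp(1)$ proves (c) for $\mathbb H$.

For (c) over $\mathbb C$, use the group $\hat G=G_{\mathbb C}\cup G_{\mathbb C}\,j$, in which $j\mathbf 1$ acts on $X_{\mathbb C}$ by complex conjugation. The isotropy group of $x$ is $T\cup Tj$. If $\phi=0$, it acts trivially on (3.3), so every orbit contains a point fixed by $j$, that is, a real point. If $\phi>0$, the principal isotropy group is $T$, and principal orbits contain no real point.

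*Part (b).* We use the standard method of reducing an action to the fixed set of its principal isotropy group [15]. The normalizer of $T$ in $G_{\mathbb H}$ is $\hat G$, since its elements satisfy $g\,i\,g^{-1}=\pm i$.

Some point of $X_{\mathbb C}$ has isotropy group exactly $T$ in $G_{\mathbb H}$, and hence quaternionic commutant $\mathbb C$. This is a maximal-rank condition on a linear system depending analytically on the point. It therefore holds on a dense subset of $X_{\mathbb C}$.

Let $y,z$ be two such points. Give $X_{\mathbb H}$ its complete invariant metric induced by the matrix entries, and take a shortest geodesic from $y$ to the orbit $G_{\mathbb H}z$. It is orthogonal to that orbit. A Killing field has constant inner product with the velocity of a geodesic, so the geodesic is also orthogonal to the orbit of $y$.

Its initial velocity thus lies in $\Sigma_y$, on which $T$ acts trivially. So $T$ fixes the endpoint $gz$. This gives $T\subset gTg^{-1}$, and hence $g\in\hat G$. Therefore

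$$\mathrm{dist}(y,G_{\mathbb H}z)=\mathrm{dist}(y,\hat Gz).$$

By continuity the equality holds for all $y,z\in X_{\mathbb C}$. Since the orbits are compact, its vanishing gives (b). ∎

With one vertex, Theorem 1 counts the mixing parameters of any set of invariant mass operators, for any compact gauge group. Inequivalent multiplets do not mix, and their counts add.

As an example with edges, take $N$ quark generations and $h$ Higgs doublets. There are three vertices, $Q,u,d$, with $h$ edges from $Q$ to each of the other two. The structure is reduced and $D=2hN^2$. For $N=3$ and $h=1$ we find $d_{\mathbb C}=d_{\mathbb H}=10$, including the six masses. For $h=2$ we find $d_{\mathbb C}=46$ and $d_{\mathbb H}=81$.

### B. The mixing matrix for arbitrary masses

Let the up and down masses have multiplicities $a=(a_\alpha)$ and $b=(b_\beta)$, both partitions of $N$. Put $L_a=\prod_\alpha Sp(a_\alpha)$, and define $L_b$ likewise. Then

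$$\mathcal M_{\mathbb H}=L_a\backslash Sp(N)/L_b .$$

A reduction step subtracts $1$ from $a_\alpha$, $b_\beta$ and $N$ whenever $a_\alpha+b_\beta>N$. For a nonempty, non-exceptional reduced pair, (3.2) becomes

$$d_{\mathbb R}=\binom N2-\sum_\alpha\binom{a_\alpha}2-\sum_\beta\binom{b_\beta}2,\qquad \phi=d_{\mathbb R}-N+1.\tag{3.4}$$

For distinct masses this gives $d_{\mathbb H}=(N-1)^2$ when $N\le3$, and $d_{\mathbb H}=N(2N-5)$ when $N\ge4$.

Kobayashi [8, Theorem A] proved that every complex mixing matrix can be made real precisely in the following cases, up to exchanging $a$ and $b$. We include the trivial case of one part.

* $a=(N)$ or $a=(N-1,1)$.
* $a$ has two parts, and $b$ has either two parts, or three parts one of which is $1$.
* $a=(N-2,2)$, and $b$ has three parts.

By Theorem 1(c), these are the pairs with $\phi=0$. We can now give the quaternionic counterpart of his theorem.

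**Theorem 2.** *Every quaternionic mixing matrix can be made complex, that is, $Sp(N)=L_a\,U(N)\,L_b$, if and only if, up to exchange, $(a,b)$ is in Kobayashi's list or in one of these five families:*

| Family | $a$ | $b$ | $b$ for the reduced members |
|---|---|---|---|
| A | $(N-2,2)$ | four parts | 1111, 2111, 2211, 2221, 2222 |
| B | $(N-2,1,1)$ | three parts | 111, 211, 221, 222 |
| C | $(N-3,3)$ | three parts, each $\ge2$ | 222, 322, 332, 333 |
| D | $(N-3,1,1,1)$ | two parts, each $\ge2$ | 22, 32, 33 |
| E | $(N-4,2,2)$ | two parts, each $\ge3$ | 33, 43, 44 |

*Proof.* By Theorem 1(a), we must show that the families consist exactly of the pairs with $\phi=1$.

In each family, $a$ consists of a part $N-c$ and some fixed parts. A fixed part plus a part of $b$ is always less than $N$. So a reduction step, or its inverse, can involve only the part $N-c$, and it stays within the family. The reduced members are those with all $b_\beta\le c$, as listed. Up to exchange they are fifteen distinct pairs. It remains to show that these are all the reduced solutions of $\phi=1$.

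Let $a_1,b_1$ be the largest parts, with $m=a_1\le b_1$, and put $\delta=N-a_1-b_1\ge0$. Equation (3.4) gives

$$2\phi-2=N(\delta-1)+\sum_\alpha a_\alpha(a_1-a_\alpha)+\sum_\beta b_\beta(b_1-b_\beta).$$

Thus $\phi=1$ requires $\delta\le1$.

If $\delta=1$, each partition has equal parts. Then $a_1$ and $b_1$ both divide $a_1+b_1+1$, so $(a_1,b_1)$ is $(1,1)$, $(1,2)$ or $(2,3)$. This gives $(111;111)$, $(1111;22)$ and $(222;33)$.

If $\delta=0$, write $a=(m,a')$ and $b=(m+l,b')$. Here $a'$ is a partition of $m+l$ into parts at most $m$, and $b'$ is a partition of $m$. With $e(\lambda)=\sum_{\alpha<\beta}\lambda_\alpha\lambda_\beta$, the condition $\phi=1$ reads

$$e(a')+e(b')=m+\tfrac12l(l+1).\tag{3.5}$$

For $m=1$ the left side is $\frac12l(l+1)$, and there is no solution.

For $m=2$, let $a'$ contain $y$ parts equal to $2$. Then (3.5) says $y=l-1+e(b')$, where $0\le2y\le l+2$ and $e(b')\in\{0,1\}$. The seven solutions are

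$$(2111;32),\ (2211;42),\ (2221;52),\ (2222;62),\ (211;211),\ (221;311),\ (222;411).$$

For $m\ge3$, the bound $e(a')\ge\frac12l(m+l)$ and (3.5) give $l(m-1)\le2m$. So $l\le3\le m$. It follows that $e(a')\ge ml$, with equality only for $a'=(m,l)$. Also, a partition of $n$ with more than one part has $e\ge n-1$.

* For $l=3$ or $2$, (3.5) forces $m=3$, $a'=(3,l)$ and $b'=(3)$. We get $(333;63)$ and $(332;53)$.
* For $l=1$, it forces $b'=(m)$ and $e(a')=m+1$.
* For $l=0$, it forces, up to exchange, $b'=(m)$ and $e(a')=m$.

In the last two cases $a'$ is a partition of some $n$ with $e(a')=n$. The only such partitions are $(1,1,1)$ and $(2,2)$. Indeed, a largest part $n$ or $n-1$ gives $e<n$, and for $n\ge4$ any other partition has $e\ge2(n-2)$. We get $(322;43)$, $(3111;33)$ and $(422;44)$.

These are exactly the fifteen pairs of the table. ∎

The same five families occur in Ponomareva's classification of complex double flag varieties of complexity one [16]. The new point is that they govern the reduction from $Sp(N)$ to $U(N)$.

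### C. A sum rule for four generations

For $N\ge4$ and distinct masses, quaternionic mixing can be detected in the probabilities $P_{\alpha\beta}=|V_{\alpha\beta}|^2$ [11]. We now determine the difference exactly when one transition is absent, using a Gram determinant as in Peres's interference test [17].

Let $P$ be a $4\times4$ doubly stochastic matrix with indices $0,1,2,3$. Suppose that $P_{00}=0$ and that the other entries of row $0$ and column $0$ are positive. Define

$$\rho=\frac{2P_{10}P_{20}}{(1-P_{10})(1-P_{20})}-1,\qquad \tau=\frac{2P_{01}P_{02}}{(1-P_{01})(1-P_{02})}-1,$$

$$\kappa_{\alpha\beta}=\frac{2P_{\alpha\beta}}{(1-P_{\alpha0})(1-P_{0\beta})}-1,\qquad
\Gamma=\begin{pmatrix}1&\rho&\kappa_{11}&\kappa_{12}\\ \rho&1&\kappa_{21}&\kappa_{22}\\ \kappa_{11}&\kappa_{21}&1&\tau\\ \kappa_{12}&\kappa_{22}&\tau&1\end{pmatrix}.$$

Note that $|\rho|<1$, because $(1-P_{10})(1-P_{20})-P_{10}P_{20}=P_{30}>0$. Likewise $|\tau|<1$.

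**Theorem 3.** *The matrix $P$ arises from some $V\in Sp(4)$ if and only if $\Gamma$ is positive semidefinite. It arises from some $V\in U(4)$ if and only if, in addition, $\det\Gamma=0$.*

*Proof.* Rephase so that row $0$ and column $0$ are real and nonnegative, and call their nonzero parts $u^T$ and $v$. Let $A$ and $B$ be real $3\times2$ matrices whose columns are orthonormal bases of $u^\perp$ and $v^\perp$. The unitary matrices with this border are exactly

$$V=\begin{pmatrix}0&u^T\\ v&BUA^T\end{pmatrix},\qquad U\in U(2,\mathbb F).\tag{3.6}$$

Let $\xi_\alpha$ and $\eta_\beta$ be the normalized rows of $B$ and $A$, written as columns. Since $BB^T=1-vv^T$ and $AA^T=1-uu^T$,

$$\rho=2|\xi_1^T\xi_2|^2-1,\qquad \tau=2|\eta_1^T\eta_2|^2-1,\qquad \kappa_{\alpha\beta}=2|\xi_\alpha^TU\eta_\beta|^2-1.$$

A unit vector $z\in\mathbb F^2$ has the Bloch vector $n(z)=2zz^\dagger-1$. It lies in the space of traceless Hermitian matrices, which is $\mathbb R^3$ for $\mathbb C$ and $\mathbb R^5$ for $\mathbb H$. For the inner product $\frac12\mathrm{Re}\,\mathrm{tr}$, we have $n(z)\cdot n(z')=2|z^\dagger z'|^2-1$.

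Thus $\Gamma$ is the Gram matrix of the four vectors

$$n(\xi_1),\quad n(\xi_2),\quad n(U\eta_1),\quad n(U\eta_2).$$

This proves necessity in both cases.

Conversely, under the stated conditions $\Gamma$ is the Gram matrix of four vectors in $\mathbb R^5$ or $\mathbb R^3$, respectively. Rotate them so that the first two are $n(\xi_1),n(\xi_2)$. The last two are then the images of $n(\eta_1),n(\eta_2)$ under some rotation. The groups $Sp(2)$ and $U(2)$ map onto $SO(5)$ and $SO(3)$, so this rotation comes from a matrix $U$. Now (3.6) reproduces the border of $P$ and the entries with $\alpha,\beta\in\{1,2\}$. Row and column sums determine the rest. ∎

For example, take all nonzero border entries equal to $1/3$ and all interior entries equal to $2/9$. Then $\rho=\tau=-\frac12$, $\kappa=0$ and $\det\Gamma=9/16$. These probabilities are quaternionic and not complex.

The effect persists for small mixing.

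**Corollary.** *For $N\ge4$, every neighbourhood of the identity in $Sp(N)$ contains a nonempty open set of matrices whose moduli belong to no complex unitary matrix.*

*Proof.* For a fixed border, $\det\Gamma$ is analytic in $U\in Sp(2)$. It is not identically zero, since Theorem 3 allows $\kappa=0$. It is therefore nonzero on a dense set.

Let $u,v\to(0,0,1)^T$, let $A$ and $B$ tend to the first two columns of the identity, and let $U\to1$ with $\det\Gamma\ne0$. Then (3.6) tends to a permutation matrix. After permuting columns we have examples arbitrarily close to $1\in Sp(4)$.

Adding an identity block gives examples in $Sp(N)$, because a complex matrix with the same moduli would have the same block form. Finally, the set of moduli of complex unitary matrices is compact, so each example has an open neighbourhood of examples. ∎

## IV. Conclusions

De Leo's gauge restriction selects the complex case of a general counting problem. We have solved the quaternionic case for all flavour structures made of Yukawa matrices and Hermitian matrices with prescribed spectra. The number of additional parameters is zero when $\phi\le1$, and $2\phi-3$ otherwise.

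For the three observed generations and one Higgs doublet, the standard count holds with or without the restriction. By Theorem 1(b), its role there is to distinguish the two signs of the CP phase, which a quaternionic rephasing exchanges. With a fourth generation or a second Higgs doublet, the restriction is needed for the count itself. With four generations, dropping it allows transition probabilities that no complex mixing matrix gives, even arbitrarily close to no mixing.

These results concern the flavour algebra and do not construct a dynamics for quaternionic fields. Majorana mass terms, and couplings between multiplets with different flavour algebras, lie outside the structures considered here.
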